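\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{assum}[dfn]{Assumption}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tcov}{\tau_{\mathrm{cov}}}
\DeclareMathOperator{\diam}{diam}

\title{Cover times and late points of Brownian motion on the Brownian sphere\\ and on Liouville quantum gravity spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine how long Liouville Brownian motion takes to come within distance $\eps$ of every point of a unit-area $\gamma$-Liouville quantum gravity sphere, distances being measured in the intrinsic random metric. For every $\gamma\in(0,2)$, this time is almost surely asymptotic to $8\pi^{-1}d_\gamma^2(4-\gamma^2)^{-2}(\log\eps)^2$, where $d_\gamma$ is the Hausdorff dimension of the surface. In particular, the constant for the Brownian sphere is $72/\pi$, whereas the theorem of Dembo, Peres, Rosen and Zeitouni gives $2/\pi$ for every smooth closed surface of unit area. We also compute the covering exponent of the set left uncovered at any earlier time of the same order, and the Hausdorff dimension of the late points. All of these results follow from a criterion for deterministic metrics on the sphere.
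\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A diffusion on a compact metric space typically comes close to every point sooner or later, and the time this takes is a basic measure of how the process interacts with the geometry. We study this time on the random surfaces of Liouville quantum gravity (LQG). These include the Brownian sphere, the scaling limit of uniform random quadrangulations \cite{LeGall,Miermont}.

For smooth surfaces the problem is well understood. In \cite{Matthews}, the time needed by Brownian motion to come within distance $\eps$ of every point of the round sphere was shown to be of order $(\log\eps)^2$. In \cite{DPRZ}, it was proved to be asymptotic to $(2/\pi)(\log\eps)^2$ on every smooth closed surface of unit area, and the points visited late by planar random walk were studied in \cite{DPRZlate}. Later work obtained the second-order term on the torus \cite{BK}, tightness on the sphere \cite{BRZ}, and limit laws for lattice walks \cite{LS,Zhou}. Among random fractals, the cover time has been studied on the continuum random tree \cite{ACMM}, where the diffusion hits points.

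The canonical diffusion on an LQG surface is Liouville Brownian motion \cite{Ber,GRV}, which arises as the scaling limit of random walks on random planar maps \cite{BG,OAI}. The intrinsic metric was constructed in \cite{MS2} for the Brownian sphere and in \cite{DDDF,GM} in general. Since this metric is bi-H\"older equivalent to a smooth one \cite{DFGPS}, the theorem of \cite{DPRZ} shows that the cover time is still of order $(\log\eps)^2$. However, balls of equal intrinsic radius have polynomially different conformal sizes, and for the Brownian sphere the two bounds obtained in this way differ by a factor of almost $10^4$. To our knowledge, neither the existence nor the value of a limiting constant was known. The purpose of this article is to settle both questions.

We begin with notation. Let $\Sph=\C\cup\{\infty\}$ be the Riemann sphere, with the chordal metric and the area measure
\[
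 \sigma(z,w):=\frac{|z-w|}{\sqrt{(1+|z|^2)(1+|w|^2)}},\qquad m(dz):=\frac{dz}{\pi(1+|z|^2)^2},
\]
where $dz$ is Lebesgue measure. Set $B(x,r):=\{y:\sigma(x,y)\le r\}$. The $\sigma$-diameter of $\Sph$ is $1$, and $m(B(x,r))=r^2$ for $r\le1$. Let $((W_t)_{t\geq0},(P_o)_{o\in\Sph})$ be Brownian motion on $\Sph$, that is, the diffusion with Dirichlet form $\frac12\int|\nabla u|^2dz$ on $L^2(m)$.

Let $D$ be a metric on $\Sph$ inducing the usual topology. We write $\dim_D$ and $\dim_\sigma$ for the Hausdorff dimensions in the two metrics, and $N_D(E,\eps)$ for the least number of closed $D$-balls of radius $\eps$ needed to cover $E\subseteq\Sph$. A \emph{clock} is a process $(A_t)_{t\ge0}$ which, $P_o$-almost surely for every $o$, is continuous and strictly increasing with $A_0=0$ and $A_t/t\to1$ as $t\to\infty$. Given a clock, we set $X_t:=W_{A^{-1}(t)}$.

\begin{dfn}[Cover time and late points]
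For $x\in\Sph$, $\eps\in(0,1)$ and $a>0$, define
\begin{gather*}
 \tau(x,\eps):=\inf\{t\ge0:D(X_t,x)\le\eps\},\qquad \tcov(\eps):=\sup_{x\in\Sph}\tau(x,\eps),\\
 \Lambda(a,\eps):=\{x:\tau(x,\eps)>a(\log\eps)^2\},\qquad
 \Lambda(a):=\Bigl\{x:\limsup_{\eps\to0}\frac{\tau(x,\eps)}{(\log\eps)^2}\ge a\Bigr\}.
\end{gather*}
We call $\tcov(\eps)$ the \emph{$\eps$-cover time} and the elements of $\Lambda(a)$ the \emph{$a$-late points}.
\end{dfn}

Our first result concerns a deterministic metric $D$. Write $\omega(x,r):=\sup\{D(x,y):y\in B(x,r)\}$. The first condition below limits the number of small discs with large $D$-diameter. The second provides a set of points around which $D$-balls are conformally small.

\begin{assum}\label{assum}
The metric $D$ and the positive constants $p,\zeta,H,\beta$ satisfy the following.
\begin{enumerate}[label=(\roman*)]
\item\label{a:upper} For every $\zeta'<\zeta$, we have $\int_\Sph\omega(x,r)^p\,m(dx)=O(r^{2+\zeta'})$ as $r\to0$.
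\item\label{a:lower} For every $H'>H$, we have
\[
 \dim_\sigma\Bigl\{x\in\Sph:\inf_{y\ne x}\frac{D(x,y)}{\sigma(x,y)^{H'}}>0\Bigr\}\ge\beta .
\]
\end{enumerate}
\end{assum}

\begin{thm}\label{thm:det}
Suppose that Assumption \ref{assum} holds, and fix a clock and a point $o\in\Sph$. Then, $P_o$-almost surely,
\begin{equation}\label{eq:detcov}
 \frac{\beta}{\pi H^2}\le\liminf_{\eps\to0}\frac{\tcov(\eps)}{(\log\eps)^2}
 \le\limsup_{\eps\to0}\frac{\tcov(\eps)}{(\log\eps)^2}\le\frac{p^2}{4\pi\zeta},
\end{equation}
and, for every $a\in(0,\beta/(\pi H^2))$, each of the three numbers
\[
 \liminf_{\eps\to0}\frac{\log N_D(\Lambda(a,\eps),\eps)}{\log(1/\eps)},\qquad
 \limsup_{\eps\to0}\frac{\log N_D(\Lambda(a,\eps),\eps)}{\log(1/\eps)},\qquad \dim_D\Lambda(a)
\]
is at least $\beta/H-\pi aH$ and at most $p-2\sqrt{\pi\zeta a}$.
\end{thm}

Our second and main result shows that these bounds meet for LQG. Fix $\gamma\in(0,2)$, and let $(\Sph,D,\mu)$ be the unit-area $\gamma$-LQG sphere, conformally parametrized by $\Sph$. Its Hausdorff dimension is a deterministic constant $d_\gamma$ \cite{GP}. Liouville Brownian motion is the diffusion with Dirichlet form $\frac12\int|\nabla u|^2dz$ on $L^2(\mu)$, and it has the form $X$ above (see Section \ref{sec:lqgfacts}). Set
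\begin{equation}\label{eq:constants}
 \xi:=\frac{\gamma}{d_\gamma},\qquad Q:=\frac2\gamma+\frac\gamma2,\qquad q:=\frac2\gamma-\frac\gamma2=\sqrt{Q^2-4},
\end{equation}
and
\[
 a_\gamma:=\frac{2}{\pi\xi^2q^2}=\frac{8d_\gamma^2}{\pi(4-\gamma^2)^2},\qquad
 f_\gamma(a):=\frac{Q-q\sqrt{1+2\pi\xi^2a}}{\xi}.
\]
The function $f_\gamma$ decreases strictly from $f_\gamma(0)=d_\gamma$ to $f_\gamma(a_\gamma)=0$.

\begin{thm}\label{thm:lqg}
Let $\gamma\in(0,2)$. For almost every realization of the unit-area $\gamma$-LQG sphere and every starting point, Liouville Brownian motion almost surely satisfies
\[
 \lim_{\eps\to0}\frac{\tcov(\eps)}{(\log\eps)^2}=a_\gamma
\]
and, for every $a\in(0,a_\gamma)$,
\[
 \lim_{\eps\to0}\frac{\log N_D(\Lambda(a,\eps),\eps)}{\log(1/\eps)}=\dim_D\Lambda(a)=f_\gamma(a).
\]
\end{thm}

For the Brownian sphere, $a_\gamma=72/\pi$ and $f_\gamma(a)=5-\sqrt{1+\pi a/3}$ (see Corollary \ref{cor:bs}).

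\begin{rem}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The optimal H\"older exponents in \cite[Theorem 1.7]{DFGPS}, combined with \cite{DPRZ}, give the lower and upper bounds $2/(\pi\xi^2(Q\pm2)^2)$ mentioned above. The true constant $a_\gamma$ is their geometric mean.
\item The main probabilistic step is Proposition \ref{prop:late}, which finds late points on the support of an arbitrary Frostman measure. Prescribing a parabolic profile of annulus crossings is the idea of \cite{DPRZ}. Counting the crossings separately around each centre, so that disjoint annuli decouple, is used in \cite{BK}, and working with a bounded number of scales follows \cite{Kistler}. The lower bound on the dimension uses the Baire category and codimension arguments familiar from \cite{KPX}. The relation between thick points and the size of LQG balls is the one underlying \cite{GP}.
\item Theorem \ref{thm:lqg} concerns the continuum surface. It does not give the constant for the time a random walk takes to visit every vertex of a random planar map, which may also depend on the microscopic structure of the map.
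\end{enumerate}
\end{rem}

Section \ref{sec:bm} collects elementary estimates for Brownian motion on the sphere, and Section \ref{sec:late} uses them to find late points in a given fractal set. Theorems \ref{thm:det} and \ref{thm:lqg} are proved in Sections \ref{sec:proofdet} and \ref{sec:prooflqg}, respectively. Section \ref{sec:examples} treats two examples. Throughout, $C$ denotes a finite constant which may change from line to line and may depend on parameters that have been fixed.

\section{Brownian motion on the sphere}\label{sec:bm}

The metric $\sigma$, the measure $m$ and the transition law of $W$ are invariant under rotations of $\Sph$. On $\C$, the generator of $W$ is $\mathcal L=\frac\pi2(1+|z|^2)^2\Delta$.

\subsection{Hitting times of discs}

Set $T(x,r):=\inf\{t\ge0:W_t\in B(x,r)\}$.

\begin{lem}\label{lem:hit}
Let $x,o\in\Sph$ and $r\in(0,1)$. If $\sigma(x,o)\ge r$, then $E_oT(x,r)=\pi^{-1}\log(\sigma(x,o)/r)$. In all cases,
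\begin{equation}\label{eq:kac}
 E_o\bigl[T(x,r)^k\bigr]\le k!\,\bigl(\pi^{-1}\log(1/r)\bigr)^k,\qquad k\ge1,
\end{equation}
and, for every $\delta\in(0,1)$ and $t\geq 0$,
\begin{equation}\label{eq:tail}
 P_o(T(x,r)>t)\le\delta^{-1}\exp\Bigl(-\frac{(1-\delta)\pi t}{\log(1/r)}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
We may take $x=0$. The function
\[
 u(z):=\pi^{-1}\log\sigma(0,z)=-\frac1{2\pi}\log(1+|z|^{-2})
\]
is smooth on $\Sph\setminus\{0\}$. Since $\Delta\log(1+|z|^2)=4(1+|z|^2)^{-2}$, it satisfies $\mathcal Lu=-1$ there. Optional stopping gives the formula for the mean, which is thus at most $\pi^{-1}\log(1/r)$ from every starting point.

Write $T=T(x,r)$. The identity $T^k=k\int_0^T(T-s)^{k-1}ds$ and the Markov property give $E_oT^k\le k\,E_oT\,\sup_yE_yT^{k-1}$, and \eqref{eq:kac} follows by induction (this is Kac's moment bound). Hence $E_o\exp((1-\delta)\pi T/\log(1/r))\le\delta^{-1}$, which implies \eqref{eq:tail}.
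\end{proof}

\subsection{Traversals of annuli}\label{sec:trav}

Fix $L\ge2$ and set $r_i:=(1+e^{2iL})^{-1/2}$ for $i\ge0$. Note that
\begin{equation}\label{eq:radii}
 \tfrac12e^{-iL}\le r_i\le e^{-iL},\qquad 3r_{i+1}\le r_i .
\end{equation}
For $x\in\Sph$ and $i\geq1$, define a circle and an open annulus containing it by
\[
 \Gamma(x,i):=\{y:\sigma(x,y)=r_i\},\qquad U(x,i):=\{y:r_{i+1}<\sigma(x,y)<r_{i-1}\}.
\]
The first \emph{traversal} of $U(x,i)$ begins when $W$ first hits $\Gamma(x,i)$, and ends when $W$ next leaves $U(x,i)$. Each subsequent traversal begins at the first visit to $\Gamma(x,i)$ after the preceding one has ended, and ends in the same way. A traversal is \emph{inward} if it ends on $\Gamma(x,i+1)$, and \emph{outward} otherwise. Almost surely there are infinitely many traversals, and only finitely many in any bounded time interval.

\begin{lem}\label{lem:indep}
Let $I$ be a finite set of pairs $(x,i)$ such that $\Gamma(x,i)\cap U(y,j)=\emptyset$ for all distinct $(x,i),(y,j)\in I$. Under each $P_o$, the directions of the $k$-th traversals of $U(x,i)$, for $k\ge1$ and $(x,i)\in I$, are independent, and each is inward with probability $1/2$.
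\end{lem}

\begin{proof}
If $x$ is rotated to $0$, then $\Gamma(x,i)$ becomes $\{|z|=e^{-iL}\}$. Since $\log|z|$ is harmonic, a traversal is inward with probability $1/2$, conditionally on the whole path up to its starting time.

By the hypothesis, no traversal indexed by $I$ can begin while another is in progress, so we may list all of them in chronological order. Fix $n$, and prescribe directions for the first $n$ traversals of each annulus. Give a traversal the weight $2$ if it follows its prescription, $0$ if it violates it, and $1$ if it has none. The prescription of a traversal is known at its starting time. Thus the product of the first $N$ weights is a martingale in $N$, with mean $1$ and bounded by $2^{n|I|}$. Letting $N\to\infty$, we find that all the prescriptions are followed with probability $2^{-n|I|}$.
\end{proof}

Note that the hypothesis of Lemma \ref{lem:indep} holds for two annuli with the same centre and different indices, and also for two disjoint annuli.

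\begin{lem}\label{lem:binom}
Let $n>k\ge0$ be integers. The probability that at most $k$ inward traversals of $U(x,i)$ precede the $n$-th outward one is at least $(n+k+1)^{-1}\exp(-(\sqrt n-\sqrt k)^2)$.
\end{lem}

\begin{proof}
Put $N:=n+k$ and $u:=(n-k)/N$. The event occurs if exactly $k$ of the first $N$ traversals are inward. By the standard entropy bound for binomial coefficients, this has probability
\[
 \binom Nk2^{-N}\ge\frac{e^{-NJ(u)}}{N+1},\qquad
 J(u):=\frac{1+u}2\log(1+u)+\frac{1-u}2\log(1-u).
\]
For $v\in[0,1)$, the inequality $y\le\sinh y$ gives $J'(v)=\operatorname{artanh}v\le v/\sqrt{1-v^2}$. Therefore $NJ(u)\le N(1-\sqrt{1-u^2})=(\sqrt n-\sqrt k)^2$.
\end{proof}

\section{Late points in fractal sets}\label{sec:late}

In this section only the round metric is involved. For $b>0$ and $r\in(0,1)$, set
\[
 M(b,r):=\Bigl\{x:T(x,r)>\frac b\pi(\log r)^2\Bigr\},\qquad M(b):=\bigcap_{n\ge1}\bigcup_{r<1/n}M(b,r).
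\]
The set $M(b,r)$ is open, because $T(x,r)>t$ if and only if $\sigma(x,W[0,t])>r$.

\begin{prop}\label{prop:late}
Let $0<b<b'<\beta$, and let $\nu$ be a Borel probability measure on $\Sph$ such that $\nu(B(x,r))\le Cr^\beta$ for all $x$ and $r$. For every $o\in\Sph$, $P_o$-almost surely,
\[
 \nu(M(b,r))\ge r^{b'}\quad\text{for all sufficiently small }r.
\]
\end{prop}

\begin{proof}
Choose $b<b_1<b_2<b_3<b'$, and $\delta\in(0,1)$ with $b_1<(1-\delta)b_2$. Fix an integer $K\ge7$ so large that
\begin{equation}\label{eq:K}
 b_1K^2<(1-\delta)b_2(K-5)^2,\qquad \delta^2b_2(K-5)^2\ge102\,b'K .
\end{equation}
Let $L$ be a large integer, and use the notation of Section \ref{sec:trav}. Set
\[
 t_L:=\frac{b_1}{\pi}K^2L^2,\qquad n_i:=(K-1-i)^2\lceil b_2L\rceil\quad(4\le i\le K-1),\qquad G:=\Sph\setminus B(o,r_4).
\]
For large $L$ we have $\nu(G)\ge1/2$.

For $5\le i\le K-1$, let $F(x,i)$ be the event that at most $n_i$ inward traversals of $U(x,i)$ precede the $n_{i-1}$-th outward one. Its probability does not depend on $x$. Since $(\sqrt{n_{i-1}}-\sqrt{n_i})^2=\lceil b_2L\rceil$, Lemma \ref{lem:binom} gives, for large $L$,
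\begin{equation}\label{eq:onelevel}
 P_o(F(x,i))\ge e^{-b_3L}.
\end{equation}
Let $F(x):=\bigcap_{i=5}^{K-1}F(x,i)$. By Lemma \ref{lem:indep},
\begin{equation}\label{eq:rho}
 \rho:=P_o(F(x))=\prod_{i=5}^{K-1}P_o(F(x,i))\ge e^{-b_3(K-1)L}.
\end{equation}

\medskip\noindent\emph{Step 1: the event $F(x)$ occurs for many $x$.}
Let $V:=\int_G1_{F(x)}\,\nu(dx)$, so that $E_oV\ge\rho/2$. We estimate $P_o(F(x)\cap F(y))$ according to the distance between $x$ and $y$.

If $\sigma(x,y)\ge2r_4$, then the annuli used in $F(x)$ are disjoint from those used in $F(y)$, and the two events are independent by Lemma \ref{lem:indep}.

Suppose that $2r_{j+1}\le\sigma(x,y)<2r_j$ with $4\le j\le K-2$. For $i\ge j+2$, \eqref{eq:radii} gives
\[
 U(y,i)\subseteq\{\sigma(y,\cdot)<r_{j+1}\}\subseteq\{r_{j+1}<\sigma(x,\cdot)<3r_j\}\subseteq U(x,j).
\]
Moreover, $U(x,j)$ is disjoint from $U(x,i)$ whenever $|i-j|\ge2$. By Lemma \ref{lem:indep}, the events $F(x,i)$ with $|i-j|\ge2$ and the events $F(y,i)$ with $i\ge j+2$ are therefore jointly independent. This list omits at most $3$ of the events for $x$, and $j-3$ of those for $y$. Hence \eqref{eq:onelevel} gives
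\begin{equation}\label{eq:twopoint}
 P_o(F(x)\cap F(y))\le\rho^2e^{b_3jL}.
\end{equation}

If $\sigma(x,y)<2r_{K-1}$, then $P_o(F(x)\cap F(y))\le\rho$, so \eqref{eq:twopoint} holds with $j=K-1$ by \eqref{eq:rho}. Integrating over $x$ and $y$, we obtain
\[
 \operatorname{Var}_o(V)\le C\rho^2\sum_{j=4}^{K-1}e^{-(\beta-b_3)jL}.
\]
Chebyshev's inequality now yields
\begin{equation}\label{eq:step1}
 P_o(V<\rho/4)\le Ce^{-(\beta-b_3)L}.
\end{equation}

\medskip\noindent\emph{Step 2: from traversals to hitting times.}
Let $Y_i(x)$ be the number of inward traversals of $U(x,i)$ completed by time $t_L$. We claim that, for $x\in G$,
\begin{equation}\label{eq:step2}
 F(x)\cap\{Y_4(x)\le n_4\}\subseteq\{T(x,r_K)>t_L\}.
\end{equation}
Work on the event on the left, and suppose that $Y_{i-1}(x)\le n_{i-1}$ for some $5\le i\le K-1$. Consider a traversal of $U(x,i)$ that begins by time $t_L$ and is preceded by exactly $k$ outward traversals of $U(x,i)$. The path starts outside $B(x,r_{i-1})$, and each of these outward traversals returns it to $\Gamma(x,i-1)$. It has thus passed from $\Gamma(x,i-1)$ to $\Gamma(x,i)$ at least $k+1$ times by time $t_L$. Each such passage completes an inward traversal of $U(x,i-1)$, so $k<n_{i-1}$.

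It follows that every traversal counted by $Y_i(x)$ precedes the $n_{i-1}$-th outward one, and $F(x,i)$ gives $Y_i(x)\le n_i$. By induction, $Y_{K-1}(x)\le n_{K-1}=0$. Hence $W$ does not reach $\Gamma(x,K)$ by time $t_L$, which proves \eqref{eq:step2}.

\medskip\noindent\emph{Step 3: the bound on $Y_4(x)$ rarely fails.}
Fix $x\in G$. Consider the alternating hitting times of $\Gamma(x,4)$ and $\Gamma(x,5)$, beginning with $\Gamma(x,4)$, and let $\theta_k$ be the duration of the $k$-th passage from the former circle to the latter. This passage ends together with the $k$-th inward traversal of $U(x,4)$. By rotation invariance and the strong Markov property, the $\theta_k$ are independent and identically distributed. Lemma \ref{lem:hit} shows that their mean satisfies $\bar\theta=\pi^{-1}\log(r_4/r_5)\sim L/\pi$ as $L\to\infty$, and that
\[
 E_o\theta_1^2\le2\pi^{-2}(\log r_5)^2\le51\,\bar\theta^{\,2}
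\]
for large $L$. By \eqref{eq:K}, we also have $t_L\le(1-\delta)n_4\bar\theta$ for large $L$.

Since $e^{-u}\le1-u+u^2/2$ for $u\ge0$, we have $E_oe^{-\lambda\theta_1}\le\exp(-\lambda\bar\theta+51\lambda^2\bar\theta^{\,2}/2)$ for $\lambda\geq0$. Taking $\lambda=\delta/(51\bar\theta)$ and using \eqref{eq:K} again, we obtain
\[
 P_o(Y_4(x)>n_4)\le P_o\Bigl(\sum_{k=1}^{n_4}\theta_k\le(1-\delta)n_4\bar\theta\Bigr)\le e^{-\delta^2n_4/102}\le e^{-b'KL}.
\]
Fubini's theorem, Markov's inequality and \eqref{eq:rho} then give
\begin{equation}\label{eq:step3}
 P_o\bigl(\nu\{x\in G:Y_4(x)>n_4\}>\rho/8\bigr)\le8e^{-(b'-b_3)KL}.
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
The bounds \eqref{eq:step1} and \eqref{eq:step3} are summable in $L$. By the Borel--Cantelli lemma and \eqref{eq:step2}, almost surely, for all large $L$,
\[
 \nu\{x:T(x,r_K)>t_L\}\ge\rho/8\ge\tfrac18e^{-b_3KL}.
\]
Given a small $r$, let $L$ be the largest integer with $r\le\frac12e^{-KL}$. Then $r\le r_K$ and $KL=\log(1/r)+O(1)$. For small $r$ we therefore have $T(x,r)\ge T(x,r_K)$, $t_L\ge(b/\pi)(\log r)^2$ and $\frac18e^{-b_3KL}\ge r^{b'}$. The result follows.
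\end{proof}

\begin{cor}\label{cor:dim}
Let $E\subseteq\Sph$ be compact and $0<b<\dim_\sigma E$. For every $o\in\Sph$, $P_o$-almost surely,
\[
 \dim_\sigma(E\cap M(b))\ge\dim_\sigma E-b.
\]
\end{cor}

\begin{proof}
We first show that $E\cap M(b)\ne\emptyset$ almost surely. By Frostman's lemma, $E$ supports a measure $\nu$ as in Proposition \ref{prop:late} with some $\beta>b$. Apply the proposition to $\nu(\,\cdot\mid O)$ for each $O$ in a countable base of the topology with $\nu(O)>0$. We find that, almost surely, each of the open sets $\bigcup_{r<1/n}M(b,r)$ meets the support of $\nu$ in a relatively dense subset. Baire's theorem gives the claim.

By countable stability of the dimension, it is enough to prove the corollary when $E$ lies in a square of $\C$. Fix $0<\vartheta<\dim_\sigma E-b$. Let $\Pi$ be the limit set of dyadic fractal percolation in this square with retention probability $2^{-\vartheta}$, independent of $W$. We use two standard facts (see \cite[Theorem 9.5]{MP}). First, $\dim_\sigma(E\cap\Pi)$ has essential supremum $\dim_\sigma E-\vartheta$. Second, any fixed set of dimension less than $\vartheta$ is almost surely disjoint from $\Pi$; this needs no regularity of the set, since $\Pi$ meets a set of diameter $r$ with probability $O(r^\vartheta)$.

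With positive probability, $\dim_\sigma(E\cap\Pi)>b$. For each such realization of $\Pi$, the first paragraph shows that $E\cap\Pi\cap M(b)\ne\emptyset$ almost surely. This event is a projection of a Borel set, and so is measurable in the completed product space. By Fubini's theorem, for almost every path $W$, the set $E\cap M(b)$ meets $\Pi$ with positive probability. Its dimension is therefore at least $\vartheta$. Now let $\vartheta\uparrow\dim_\sigma E-b$.
\end{proof}

\section{Proof of Theorem \ref{thm:det}}\label{sec:proofdet}

We make three reductions. First, the hitting times of $X$ are the images under $A$ of those of $W$, and $A_t/t\to1$. Hence $\Lambda(a)$ is the same for the two processes. Moreover, for $\eta\in(0,a)$ and small $\eps$, the set $\Lambda(a,\eps)$ for $X$ lies between the sets $\Lambda(a\pm\eta,\eps)$ for $W$. The asserted bounds are continuous in $a$, so we may assume that $X=W$.

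Second, $\Lambda(a,\eps)$ and $\Lambda(a)$ decrease in $a$. It is thus enough to prove the bounds almost surely for each fixed $a$.

Third, the bounds are continuous in $\zeta$, $H$ and $\beta$. After decreasing $\zeta$ and $\beta$ and increasing $H$ slightly, we may assume that
\begin{equation}\label{eq:strongi}
 \int_\Sph\omega(x,r)^p\,m(dx)\le Cr^{2+\zeta},\qquad r>0,
\end{equation}
and that, for some $c>0$, the compact set
\begin{equation}\label{eq:strongii}
 E:=\{x:D(x,y)\ge c\,\sigma(x,y)^H\text{ for all }y\in\Sph\}\quad\text{satisfies}\quad\dim_\sigma E>\beta .
\end{equation}
For the last statement, note that the set in Assumption \ref{assum}\ref{a:lower} is a countable union of sets of this form. These reductions remain in force throughout the section.

\begin{lem}\label{lem:upper}
Fix $a,\eta>0$. Then $P_o$-almost surely, for all sufficiently small $\eps$,
\[
 N_D(\Lambda(a,\eps),\eps)\le\eps^{-(p-2\sqrt{\pi\zeta a})-\eta}.
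\]
\end{lem}

\begin{proof}
Let $s_k:=2^{-k}$, and let $Z_k$ be a maximal $s_k$-separated subset of $(\Sph,\sigma)$. Define
\[
 Z_k(\eps):=\{z\in Z_k:\diam_DB(z,5s_k)>\eps\},\qquad
 \Xi(\eps,t):=\sum_{k\ge2}\#\{z\in Z_k(\eps):T(z,s_k)>t\}.
\]
Note that $\Xi$ is non-increasing in both variables. We claim that, for $\eps<\frac12\diam_D\Sph$,
\begin{equation}\label{eq:cover}
 N_D(\{x:\tau(x,\eps)>t\},\eps)\le\Xi(\eps,t).
\end{equation}
Suppose that $\tau(x,\eps)>t$. We have $\omega(x,2s_1)=\omega(x,1)>\eps$, and $\omega(x,r)\to0$ as $r\to0$. So there is $k\ge2$ with $\omega(x,2s_k)\le\eps<\omega(x,4s_k)$. Choose $z\in Z_k$ with $x\in B(z,s_k)$. Then $B(x,4s_k)\subseteq B(z,5s_k)$, so $z\in Z_k(\eps)$. Also $B(z,s_k)$ lies in the closed $D$-ball of radius $\eps$ about $x$, so $T(z,s_k)>t$. Thus the set in \eqref{eq:cover} is covered by discs that are counted by $\Xi(\eps,t)$ and are each contained in a closed $D$-ball of radius $\eps$. This proves the claim.

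If $z\in Z_k(\eps)$ and $y\in B(z,s_k/3)$, then $\omega(y,6s_k)>\eps/2$. The discs $B(z,s_k/3)$, $z\in Z_k$, are disjoint and have area $s_k^2/9$. Hence \eqref{eq:strongi} gives $\#Z_k(\eps)\le C\eps^{-p}s_k^\zeta$. Put $u_k:=\log(1/s_k)$ and fix $\delta\in(0,1)$. By \eqref{eq:tail} and the inequality $\zeta u+\pi t/u\ge2\sqrt{\pi\zeta t}$,
\[
 E_o\,\Xi(\eps,t)\le C\eps^{-p}\sum_{k\ge2}e^{-\delta\zeta u_k}\exp\Bigl(-(1-\delta)\Bigl(\zeta u_k+\frac{\pi t}{u_k}\Bigr)\Bigr)
 \le C\eps^{-p}e^{-2(1-\delta)\sqrt{\pi\zeta t}} .
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely, for all large $n$,
\[
 \Xi(e^{-n-1},an^2)\le\exp\bigl(n(p-2(1-\delta)\sqrt{\pi\zeta a}+\delta)\bigr).
\]
By \eqref{eq:cover} and monotonicity, the left-hand side bounds $N_D(\Lambda(a,\eps),\eps)$ for all $\eps\in[e^{-n-1},e^{-n}]$. Taking $\delta$ small completes the proof.
\end{proof}

\begin{lem}\label{lem:lower}
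Fix $a\in(0,\beta/(\pi H^2))$. Then $P_o$-almost surely,
\[
 \liminf_{\eps\to0}\frac{\log N_D(\Lambda(a,\eps),\eps)}{\log(1/\eps)}\ge\frac\beta H-\pi aH,\qquad
 \dim_D\Lambda(a)\ge\frac\beta H-\pi aH.
\]
\end{lem}

\begin{proof}
Let $E$ and $c$ be as in \eqref{eq:strongii}, and relate $r$ to $\eps$ by $cr^H=2\eps$. Then
\begin{equation}\label{eq:incl}
 \{y:D(x,y)\le2\eps\}\subseteq B(x,r),\qquad\text{and hence}\quad\tau(x,\eps)\ge T(x,r),\qquad x\in E.
\end{equation}
Note that $\log\eps\sim H\log r$. By Frostman's lemma, $E$ supports a probability measure $\nu$ with $\nu(B(x,s))\le Cs^\beta$ for all $x$ and $s$.

Choose $\pi aH^2<b<b'<\beta$. By \eqref{eq:incl}, we have $E\cap M(b,r)\subseteq\Lambda(a,\eps)$ for small $\eps$. Proposition \ref{prop:late} therefore shows that, almost surely, $\nu(\Lambda(a,\eps))\ge r^{b'}$ for all small $\eps$. On the other hand, by \eqref{eq:incl}, a closed $D$-ball of radius $\eps$ which contains a point $x\in E$ is contained in $B(x,r)$. Every such ball thus has $\nu$-measure at most $Cr^\beta$, and
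\[
 N_D(\Lambda(a,\eps),\eps)\ge C^{-1}r^{b'-\beta}.
\]
Letting $b'\downarrow\pi aH^2$ proves the first assertion.

Next, \eqref{eq:incl} gives $E\cap M(\pi aH^2)\subseteq\Lambda(a)$. On $E$ we have $\sigma\le(D/c)^{1/H}$, so $\dim_DF\ge H^{-1}\dim_\sigma F$ for all $F\subseteq E$. The second assertion now follows from Corollary \ref{cor:dim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
We have $\tcov(\eps)>a(\log\eps)^2$ if and only if $\Lambda(a,\eps)\ne\emptyset$. If $a<\beta/(\pi H^2)$, then this set is non-empty for all small $\eps$ by Lemma \ref{lem:lower}. If $a>p^2/(4\pi\zeta)$, then $p-2\sqrt{\pi\zeta a}<0$, so by Lemma \ref{lem:upper} its covering number is less than $1$ for small $\eps$, and it is empty. This proves \eqref{eq:detcov}.

Let $a<\beta/(\pi H^2)$; then $p-2\sqrt{\pi\zeta a}>0$ by \eqref{eq:detcov}. In view of the two lemmas, it only remains to bound $\dim_D\Lambda(a)$ from above. Fix $a'\in(0,a)$. Since $\tau(x,\eps)$ is monotone in $\eps$, each $x\in\Lambda(a)$ belongs to $\Lambda(a',e^{-n})$ for infinitely many integers $n$. If $s>p-2\sqrt{\pi\zeta a'}$, then Lemma \ref{lem:upper} gives
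\[
 \sum_{n\ge1}N_D(\Lambda(a',e^{-n}),e^{-n})\,e^{-ns}<\infty\quad\text{almost surely}.
\]
Hence $\Lambda(a)$ has zero $s$-dimensional Hausdorff measure in the metric $D$. Letting $a'\uparrow a$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:lqg}}\label{sec:prooflqg}

\subsection{The LQG metric and Liouville Brownian motion}\label{sec:lqgfacts}

We list the known results that will be used. Write $\mathbb B(z,r)$ for an open Euclidean disc in $\C$. Let $h$ be the whole-plane Gaussian free field, whose covariance has singularity $-\log|z-w|$. Let $h_r(z)$ be the jointly continuous version of its average over $\partial\mathbb B(z,r)$, and normalize so that $h_1(0)=0$.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{f:gff} For fixed $z\in\C$ and $r\in(0,1)$, the field $h^{z,r}:=h(z+r\,\cdot)-h_r(z)$ has the law of $h$. The variable $h_r(z)-h_1(z)$ is centred Gaussian with variance $\log(1/r)$, and is independent of the restriction of $h^{z,r}$ to $\mathbb B(0,1)$. These are standard consequences of the decomposition into radial and lateral parts (see \cite{DMS}).

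\item\label{f:thick} A point $z$ is \emph{$\alpha$-thick} if $h_r(z)/\log(1/r)\to\alpha$ as $r\to0$. For $\alpha\in(0,2)$, the set of $\alpha$-thick points in $\mathbb B(0,1)$ almost surely has Euclidean Hausdorff dimension $2-\alpha^2/2$. Moreover, almost surely,
\[
 \sup\{|h_r(z)-h_r(w)|:z,w\in\mathbb B(0,2),\ |z-w|\le r^2\}\to0\quad\text{as }r\to0 .
\]
These are the dimension theorem of \cite{HMP} and a special case of \cite[Proposition 2.1]{HMP}. They are stated there for the zero-boundary field, from which $h$ differs on any disc by a harmonic function.

\item\label{f:metric} The LQG metric $D_h$ is a length metric on $\C$ inducing the Euclidean topology \cite{DDDF,GM}. For an open set $O$, the internal metric $D_h(\cdot,\cdot\,;O)$, defined using paths in $O$, is determined by $h|_O$. Almost surely, for all continuous $g$, adding $g$ to the field multiplies the length element by $e^{\xi g}$. The metric is conformally covariant \cite{GMconf}. In particular, for fixed $z$ and $r$, almost surely,
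\begin{equation}\label{eq:scaling}
 D_h(z+ru,z+rv)=r^{\xi Q}e^{\xi h_r(z)}D_{h^{z,r}}(u,v),\qquad u,v\in\C .
\end{equation}

\item\label{f:moments} By \cite[Propositions 3.9 and 3.1]{DFGPS}, the variable $\sup_{u,v\in\mathbb B(0,1/2)}D_h(u,v;\mathbb B(0,1))$ has a finite $p$-th moment for $0<p<4d_\gamma/\gamma^2$, and $D_h(\partial\mathbb B(0,1/2),\partial\mathbb B(0,1))$ has finite negative moments of all orders.

\item\label{f:sphere} The unit-area $\gamma$-LQG sphere \cite{DKRV,DMS} is a random triple $(\Sph,D,\mu)$, defined up to M\"obius transformations. Here $D$ is a length metric inducing the usual topology, and $\mu$ is a non-atomic probability measure. Sample three points independently from $\mu$, and send them to $0,1,\infty$ by a M\"obius transformation. In this coordinate, the length element of $D$ and the measure $\mu$ are those of a field $h+g$, where the law of $h$ is absolutely continuous with respect to that of the field above, and $g$ is a random function continuous on $\C\setminus\{0,1\}$. This follows from \cite[Theorem 1.1]{AHS} and the fact that the marked points of the surface are samples from $\mu$ \cite[Proposition A.13]{DMS}.
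\end{enumerate}

By \ref{f:metric}, in the coordinate of \ref{f:sphere}, every point of $\C\setminus\{0,1\}$ has a neighbourhood on which $D$ and $D_h$ are bi-Lipschitz equivalent. Indeed, $g$ is bounded on a small disc about the point, and near the centre of this disc each metric agrees with its internal metric on the disc. If we sample two independent triples from $\mu$, then the six points are almost surely distinct, so the two resulting copies of $\C\setminus\{0,1\}$ cover $\Sph$. We call them the \emph{two charts}.

Given the surface, Liouville Brownian motion is $X_t=W_{A^{-1}(t)}$, where $A$ is the additive functional of $W$ with Revuz measure $\mu$. For almost every surface and every starting point, $A$ is almost surely finite, continuous and strictly increasing \cite{GRV} (see also \cite{Ber}). These properties are local and are unaffected by adding a continuous function to the field, so they pass from the plane to the sphere through the two charts.

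\begin{lem}\label{lem:clock}
For almost every surface, $A$ is a clock.
\end{lem}

\begin{proof}
When $W_0$ has law $m$, the sequence $(A_{n+1}-A_n)_{n\ge0}$ is stationary and ergodic, with mean $\mu(\Sph)=1$. The ergodic theorem and monotonicity give $A_t/t\to1$ almost surely. Under $P_o$, the law of $W_1$ is absolutely continuous with respect to $m$, and $A_1<\infty$. The same limit thus holds under $P_o$, by additivity and the Markov property at time $1$.
\end{proof}

\subsection{Conformal sizes of metric balls}

\begin{prop}\label{prop:verify}
Fix $\alpha\in(\gamma,2)$. Almost surely, the metric of the unit-area $\gamma$-LQG sphere satisfies Assumption \ref{assum} with
\begin{equation}\label{eq:exponents}
 p=\frac\alpha\xi,\qquad\zeta=\alpha Q-\frac{\alpha^2}2-2,\qquad H=\xi(Q-\alpha),\qquad\beta=2-\frac{\alpha^2}2 .
\end{equation}
\end{prop}

\begin{proof}
All four constants are positive, since $Q>2$ and $\zeta=\frac12(\alpha-\gamma)(4/\gamma-\alpha)$.

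We begin with condition \ref{a:upper}. Note that $p<2d_\gamma/\gamma<4d_\gamma/\gamma^2$. By \eqref{eq:scaling},
\[
 e^{-\alpha h_1(z)}\bigl(\diam_{D_h}\mathbb B(z,r/2)\bigr)^p
 \le r^{\alpha Q}\,e^{\alpha(h_r(z)-h_1(z))}\sup_{u,v\in\mathbb B(0,1/2)}D_{h^{z,r}}(u,v;\mathbb B(0,1))^p .
\]
The two random factors on the right are independent by \ref{f:gff} and \ref{f:metric}. The first has mean $r^{-\alpha^2/2}$. By \ref{f:moments}, the second has a finite mean that does not depend on $z$ or $r$. The left-hand side therefore has mean at most $Cr^{2+\zeta}$.

Integrate over $z\in\mathbb B(0,R)$, and apply Markov's inequality and the Borel--Cantelli lemma along $r=2^{-k}$. Since $h_1$ is bounded on $\mathbb B(0,R)$ and the diameter is monotone in $r$, we find that almost surely, for all $R>0$ and $\zeta'<\zeta$,
\[
 \int_{\mathbb B(0,R)}\bigl(\diam_{D_h}\mathbb B(z,r)\bigr)^p\,dz=O(r^{2+\zeta'})\quad\text{as }r\to0 .
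\]
By absolute continuity, this holds in both charts. M\"obius transformations are bi-Lipschitz for $\sigma$, and on bounded subsets of $\C$ the pair $(\sigma,m)$ is comparable to the Euclidean metric and Lebesgue measure. Hence every point of $\Sph$ has a neighbourhood $O$ with $\int_O\omega(x,r)^p\,m(dx)=O(r^{2+\zeta'})$. Condition \ref{a:upper} follows by compactness.

We turn to condition \ref{a:lower}. Fix $\delta>0$. By \eqref{eq:scaling} and \ref{f:moments}, the inequality
\begin{equation}\label{eq:across}
 D_h\bigl(\partial\mathbb B(w,r/2),\partial\mathbb B(w,r)\bigr)\ge r^{\xi Q+\delta}e^{\xi h_r(w)}
\end{equation}
fails with probability $O(r^N)$ for every $N$, uniformly in $w$. Thus, almost surely, it holds for all sufficiently small dyadic $r$ and all $w\in r^2\mathbb Z^2\cap\mathbb B(0,2)$.

Let $z\in\mathbb B(0,1)$ be $\alpha$-thick, and let $y\ne z$ be close to $z$. Choose a dyadic $r$ with $2r\le|y-z|<4r$, and $w\in r^2\mathbb Z^2$ with $|w-z|\le r^2$. Then $z\in\mathbb B(w,r/2)$ and $y\notin\mathbb B(w,r)$, so every path from $z$ to $y$ crosses the annulus in \eqref{eq:across}. By \ref{f:thick}, $h_r(w)=(\alpha+o(1))\log(1/r)$ as $y\to z$. Hence, for all $y$ sufficiently close to $z$,
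\[
 D_h(z,y)\ge r^{H+2\delta}\ge(|y-z|/4)^{H+2\delta}.
\]
Work in one of the charts and take $z\ne0$. It follows that $D(z,y)/\sigma(z,y)^{H+2\delta}$ is bounded away from zero for $y$ near $z$. The same is true for the remaining $y$, by compactness. The set of these $z$ has dimension $\beta$ by \ref{f:thick}. Letting $\delta\downarrow0$ along a sequence proves condition \ref{a:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lqg}]
Fix $a\in(0,a_\gamma]$, and set
\[
 \kappa:=\sqrt{1+2\pi\xi^2a}\in(1,Q/q],\qquad y:=q/\kappa,\qquad\alpha:=Q-y .
\]
Since $Q-q=\gamma$ and $Q-q^2/Q=4/Q$, we have $\alpha\in(\gamma,4/Q]\subseteq(\gamma,2)$. By Lemma \ref{lem:clock} and Proposition \ref{prop:verify}, Theorem \ref{thm:det} applies to almost every surface with the constants \eqref{eq:exponents}. For this choice of $\alpha$, we have $H=\xi y$ and
\[
 \zeta=\frac{q^2-y^2}{2}=\frac{(\kappa^2-1)y^2}{2}=\pi aH^2,\qquad \beta=\alpha y-\zeta=pH-\pi aH^2 .
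\]
Consequently,
\begin{equation}\label{eq:match}
 \frac\beta H-\pi aH=p-2\pi aH=p-2\sqrt{\pi\zeta a},\qquad
 p-2\pi aH=\frac{Q-y-(\kappa^2-1)y}{\xi}=\frac{Q-q\kappa}{\xi}=f_\gamma(a).
\end{equation}

If $a=a_\gamma$, then $f_\gamma(a)=0$, and \eqref{eq:match} says that $\beta/(\pi H^2)=p^2/(4\pi\zeta)=a_\gamma$. The assertion about the cover time follows from \eqref{eq:detcov}.

If $a<a_\gamma$, then $f_\gamma(a)>0$, so $a<\beta/(\pi H^2)$ by \eqref{eq:match}. The second part of Theorem \ref{thm:det} now gives the remaining assertions for this $a$. They hold simultaneously for all rational $a\in(0,a_\gamma)$. They extend to every $a\in(0,a_\gamma)$ because $\Lambda(a,\eps)$ and $\Lambda(a)$ are monotone in $a$ and $f_\gamma$ is continuous.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The Brownian sphere}

When $\gamma=\sqrt{8/3}$, the unit-area LQG sphere is the Brownian sphere, up to a deterministic factor in the metric \cite{MS2,GM}. Its conformal structure, and hence its Liouville Brownian motion, is determined by the metric measure space \cite{MS3}. We call this process Brownian motion on the Brownian sphere. Multiplying the metric by a constant does not affect any of the limits in Theorem \ref{thm:lqg}.

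\begin{cor}\label{cor:bs}
Brownian motion on the Brownian sphere almost surely satisfies
\[
 \lim_{\eps\to0}\frac{\tcov(\eps)}{(\log\eps)^2}=\frac{72}{\pi},\qquad
 \dim_D\Lambda(a)=5-\sqrt{1+\frac{\pi a}{3}}\quad\text{for all }a\in\Bigl(0,\frac{72}\pi\Bigr).
\]
The radius $R_t:=\max_xD(x,X[0,t])$ of the largest unvisited ball satisfies $t^{-1/2}\log R_t\to-\sqrt{\pi/72}$ as $t\to\infty$.
\end{cor}

\begin{proof}
Here $d_\gamma=4$, so $\xi=q=1/\sqrt6$ and $Q=5/\sqrt6$ in \eqref{eq:constants}. Apply Theorem \ref{thm:lqg}. For the last statement, note that $R_t>\eps$ if and only if $\tcov(\eps)>t$.
\end{proof}

\begin{rem}
At $a=72/\pi$, the constants in \eqref{eq:exponents} are $H=1/30$ and $\beta=2/25$. The lower bound on the cover time thus comes from balls of radius $\eps$ whose chordal diameter is at most $\eps^{30+o(1)}$, centred on a set of chordal dimension $2/25$.
\end{rem}

\subsection{Subsets of the round sphere}

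The metric $D=\sigma$ satisfies Assumption \ref{assum} with $(p,\zeta,H,\beta)=(4,2,1,2)$, and \eqref{eq:detcov} then recovers the constant $2/\pi$ of \cite{DPRZ}. Proposition \ref{prop:late} also gives the cover time of a fractal subset. For the corresponding problem on manifolds of dimension at least three, see \cite{DPR}.

\begin{cor}
Let $E$ be a compact subset of $(\Sph,\sigma)$ whose Hausdorff and upper Minkowski dimensions both equal $\beta>0$. For every $o\in\Sph$, $P_o$-almost surely,
\[
 \lim_{r\to0}\ \sup_{x\in E}\frac{T(x,r)}{(\log r)^2}=\frac\beta\pi .
\]
\end{cor}

\begin{proof}
The lower bound follows from Frostman's lemma and Proposition \ref{prop:late}. For the upper bound, fix $b>\beta$ and cover $E$ by $r^{-\beta+o(1)}$ discs of radius $r/2$. Each $B(x,r)$ with $x\in E$ contains one of these discs. By \eqref{eq:tail}, $P_o(E\cap M(b,r)\ne\emptyset)\le r^{b-\beta+o(1)}$. The Borel--Cantelli lemma along $r=e^{-n}$ and monotonicity in $r$ complete the proof.
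\end{proof}

\end{document}
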